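# Exact precision limit of the control-enhanced sequential scheme with pre-fixed controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum control restores the Heisenberg limit under noncommuting dynamics, but the optimal control depends on the parameter being estimated. For the orientation of a phase plate, Hou *et al.* found sweet spots in time at which the control can be fixed in advance. There the quantum Fisher information is $4/\pi^2$ of the Heisenberg limit for the same total time. Here we determine the exact asymptotic precision of pre-fixed unitary controls for this problem, at every time per pass and with an ancilla of any dimension $d$, both in the worst case and on average over the parameter. For a given total time, the best worst-case fraction of the Heisenberg limit is $[(2d/\pi)\sin(\pi/2d)]^2$. Thus no ancilla-free sequence beats the sweet spot in the worst case, one ancilla qubit doubles the guaranteed information, and two bring it to about 95% of the limit. We construct pre-fixed probes, controls and measurements that attain these bounds. For general Hamiltonians, pre-fixed controls reach on average a fraction $1-O(d^{-2})$ of the Heisenberg limit.

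*Introduction.*—The precision of a measurement is limited by the time $T$ for which the probe interacts with the system. Independent short probes give an error proportional to $1/\sqrt T$. When the dynamics at different parameter values commute, a single probe that passes through them many times reaches the Heisenberg scaling $1/T$ [1,2].

Noncommuting dynamics can destroy this gain [3]. Yuan and Fung showed that controls inserted between the passes recover it [4], and the method extends to time-dependent Hamiltonians [5]. These controls depend on the parameter, so they must be updated adaptively. Hou *et al.* [6] implemented the scheme for the orientation of a phase plate. They found that at special times per pass, the sweet spots, a single control is optimal for all parameter values.

Later work on Hamiltonian learning obtained Heisenberg scaling by reshaping the Hamiltonian [7], clarified when control is necessary [8], and used static fields [9] or engineered eigenphases [10]. The protocol of Ref. [9] is non-adaptive. These results concern the scaling. The prefactor has been optimized for ordinary phase estimation, with signals that are redesigned adaptively [11]. To our knowledge, the best prefactor of pre-fixed control under noncommuting dynamics has not been determined away from the sweet spots, nor has it been known whether the sweet spots use the time optimally.

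Here we settle both questions for the model of Ref. [6]. A circuit with unlimited memory can perform the adaptation internally, so the answer depends on the dimension of the ancilla. We find this dependence in closed form.

*Sequential scheme with pre-fixed controls.*—Let $x$ be the orientation of the plate and $\phi=2x$, which may lie anywhere on the circle. A pass of duration $t$ applies

$$
U_t(\phi)=e^{-it(\sin\phi\,\sigma_1+\cos\phi\,\sigma_3)}=e^{-i\phi\sigma_2/2}\,e^{-it\sigma_3}\,e^{i\phi\sigma_2/2}. \tag{1}
$$

Since $\sigma_2U_t\sigma_2=U_t^\dagger$ and $U_{t+\pi}=-U_t$, it suffices to take $0<t\le\pi/2$. By the Euler decomposition, Eq. (1) also covers the orientation of any qubit gate about a known axis.

A *design* consists of a probe state on the qubit and a $d$-level ancilla, followed by

$$
W(\phi)=C_NU_{t_N}(\phi)\cdots C_1U_{t_1}(\phi).
$$

The passes act on the qubit. The controls $C_k$ are arbitrary unitaries on qubit and ancilla. Neither the probe nor the controls depend on $x$. The case $d=1$ has no ancilla.

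The generator $S=iW^\dagger\partial_\phi W$ is traceless, and for a pure probe the quantum Fisher information (QFI) about $x$ is $J=16\langle\Delta S^2\rangle$. Controls adapted to $x$ reach $16N^2\sin^2t$ with $N$ passes of duration $t$, and approach the Heisenberg limit $16T^2$ in total time $T$ [4].

We consider the worst case $\min_\phi J$ and the mean $\overline J$, where a bar denotes the average over the circle. The mean is also a guarantee when the experiment is repeated. Rotating a design about $\sigma_2$ shifts $J(\phi)$, so a random, recorded rotation in each run gives $\overline J$ at every $x$. No mixture of designs can guarantee more than the best mean.

*Precision limit at any given time per pass.*—Define

$$
h_t(a)=\frac{2d}{\pi}\arcsin\!\Big(\sin t\,\sin\frac{\pi a}{2d}\Big), \tag{2}
$$

which is concave on $[0,2d]$. Our main result is that, for every $d\ge1$ and $0<t\le\pi/2$,

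$$
\lim_{N\to\infty}\sup\frac{\min_\phi J}{16N^2}=h_t(1)^2=\Big[\frac{2d}{\pi}\arcsin\!\Big(\sin t\,\sin\frac{\pi}{2d}\Big)\Big]^2, \tag{3}
$$

$$
\lim_{N\to\infty}\sup\frac{\overline J}{16N^2}=\int_0^1h_t'(a)^2\,da=1-\frac{2d}{\pi}\cos t\,\arctan\!\Big(\cos t\,\tan\frac{\pi}{2d}\Big). \tag{4}
$$

The suprema run over all designs with at most $N$ passes of duration $t$. For $d=1$ the two limits are $(2t/\pi)^2$ and $1-\cos t$.

At $t=\pi/2$ both limits equal 1, which is the sweet spot of Ref. [6]. For $t<\pi/2$ both lie strictly below $\sin^2t$. Hence there are no other sweet spots, for any finite ancilla. The relative loss is $\pi^2\cos^2t/(12d^2)$ to leading order in $1/d$.

*Precision limit with a given total time.*—If the number and durations of the passes are free, with total time at most $T$, then

$$
\lim_{T\to\infty}\sup\frac{\min_\phi J}{16T^2}=\Big(\frac{2d}{\pi}\sin\frac{\pi}{2d}\Big)^2,\qquad
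\lim_{T\to\infty}\sup\frac{\overline J}{16T^2}=\frac12+\frac{d}{2\pi}\sin\frac{\pi}{d}. \tag{5}
$$

The first bracket is the perimeter of a regular $2d$-gon divided by that of its circumcircle. The table evaluates these fractions of the Heisenberg limit.

| Scheme | Worst case | Mean |
|---|---|---|
| Sweet spot [6] | $4/\pi^2\approx0.405$ | $0.405$ |
| Optimum, no ancilla | $4/\pi^2\approx0.405$ | $0.500$ |
| Optimum, one ancilla qubit | $8/\pi^2\approx0.811$ | $0.818$ |
| Optimum, two ancilla qubits | $0.950$ | $0.950$ |
| Optimum, three ancilla qubits | $0.987$ | $0.987$ |

Without an ancilla, the sweet spot is optimal in the worst case, and Eq. (3) shows that its fraction $4/\pi^2$ is in fact available at every $t$. It is not optimal in the mean.

*Optimal pre-fixed controls.*—The case $t=\pi/2$ is attained in Ref. [6], so let $t<\pi/2$. Divide the circle into $d$ equal arcs with centers $\phi_j=2\pi j/d$. Let ancilla level $j$ select the control of Ref. [4] for the value $\phi_j$:

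$$
C=\sum_jU_t(\phi_j)^\dagger\otimes|j\rangle\langle j|.
$$

With $\delta=\phi-\phi_j$, block $j$ of $CU_t(\phi)$ has eigenphases $\pm\theta(\delta)$, where

$$
\sin\frac{\theta}{2}=\sin t\,\sin\frac\delta2,\qquad \theta'(\delta)=h_t'(d|\delta|/\pi). \tag{6}
$$

Let $v(\phi)$ be the slope $\theta'$ for the nearest center. Then $\overline v=h_t(1)$ and $\overline{v^2}=\int_0^1h_t'^2\,da$.

The probe should be an equal superposition of the two eigenvectors of the nearest block. Although that block is unknown, a pre-fixed sequence of $o(N)$ passes steers the probe into this state for every $\phi$. Repeating $CU_t$ then gives $J=16N^2v(\phi)^2+o(N^2)$, which attains Eq. (4). Concatenating stages with shifted arcs replaces $v(\phi)$ by $\overline v$, which attains Eq. (3). A pre-fixed measurement extracts this information (Secs. S4 and S5). Letting $t\to0$ attains Eq. (5).

*Upper bound for all pre-fixed controls.*—Let $A$ be any measurable set of angles, and let $|A|$ be its fraction of the circle. Every design of total time at most $T$ satisfies

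$$
\int_A\frac{\sqrt J}{4}\,\frac{d\phi}{2\pi}\le\sum_kh_{t_k}(|A|)+o(T). \tag{7}
$$

The remainder depends only on $d$ and $T$. The proof bounds the spectrum of $S$, so it holds for every probe, pure or mixed.

The idea is to view the powers of $e^{i\phi}$ as sites of a lattice. The generator then measures the weight carried across a cut of the lattice. Pre-fixed controls do not move the cut, and a pass turns only $d$ directions at the cut, each by the angle $t$. We replace the transported weight by a nonlinear function of the cut, whose change in one pass is at most $h_t$ (Sec. S1). Over long times this function tracks the transported weight (Secs. S2 and S3).

Taking $A$ to be the whole circle gives the upper bound in Eq. (3). For Eq. (4), let $f\le1$ be the decreasing rearrangement of $\sqrt J/4N$ on $[0,1]$. Equation (7) says that $\int_0^af\le h_t(a)+\epsilon$ for all $a$, with $\epsilon\to0$. Integrating this against the decreasing weights $f$ and $h_t'$, both with values in $[0,1]$, gives

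$$
\int_0^1f^2\le\int_0^1fh_t'+\epsilon\le\int_0^1h_t'^2+2\epsilon .
$$

The same argument gives the upper bounds in Eq. (5), because $h_t(a)\le t\,(2d/\pi)\sin(\pi a/2d)$.

*Pre-fixed controls for general dynamics.*—The construction extends beyond the phase plate. Let $H(x)$, $x\in[0,1]$, be a smooth injective family of traceless Hamiltonians on a finite-dimensional system. Assume that the largest and smallest eigenvalues $\lambda_\pm(x)$ of $\partial_xH$ are simple. The Heisenberg limit is $T^2(\lambda_+-\lambda_-)^2$ [4,5]. Pre-fixed controls with a $d$-level ancilla achieve

$$
\int_0^1J\,dx\ge\Big(1-\frac{c_H}{d^2}\Big)T^2\int_0^1(\lambda_+-\lambda_-)^2dx-o(T^2), \tag{8}
$$

where $c_H$ depends only on the family (Sec. S6).

*Discussion.*—Equations (3)–(5) give the exact cost of giving up adaptation in the control-enhanced sequential scheme. Each additional ancilla qubit reduces this cost by about a factor of four.

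In the lattice picture a design is a quantum walk with one fixed coin and arbitrary time-dependent ones. The value $1-\cos t$ at $d=1$ coincides with Konno's variance constant for a homogeneous walk [12]. Related static results bound the velocity of spatially periodic walks [13] and the size of the absolutely continuous spectrum of Jacobi matrices [14].

Our results are asymptotic and assume noiseless unitary controls. They concern Fisher information, so phase ambiguities must be resolved separately, as in Refs. [2,6]. The finite-$N$ corrections, and the exact constant for a general Hamiltonian, remain open.

---

# Supplementary Materials

## S1. An inequality for compressions

Here we prove the inequality that limits a single pass. Let $F(\lambda)=\pi^{-1}\arccos(-\lambda)$, and let $g$ be Hermitian with $\|g\|\le1$. For a finite-dimensional subspace $X$, let $g_X$ be the compression of $g$ to $X$, and put

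$$
\Phi(X)=\operatorname{tr}F(g_X).
$$

Let $Y_0\subset Y_1$ be finite-dimensional subspaces with codimension $2d$. Let $E_1,E_2\subset Y_1\ominus Y_0$ have dimension $d$, with all principal angles between them equal to $t\in(0,\pi/2]$. With $X_j=Y_0\oplus E_j$, we show that

$$
|\Phi(X_1)-\Phi(X_2)|\le h_t\big(\Phi(Y_1)-\Phi(Y_0)\big). \tag{S1}
$$

*Phases of matrices.* For a matrix $w$ with $\operatorname{Im}w=(w-w^\dagger)/2i>0$, let $\operatorname{Arg}w$ be the sum of the arguments, taken in $(0,\pi)$, of its eigenvalues. This is a continuous branch of $\arg\det w$. Such matrices form a convex set, which is preserved by congruences, principal submatrices and Schur complements. By continuity, $\operatorname{Arg}$ is invariant under congruence, and is additive over a principal block and its Schur complement.

If $w$ has four square blocks $w_{ij}$ of equal size, define

$$
\Delta=\tfrac12(\operatorname{Arg}w_{11}-\operatorname{Arg}w_{22}),\qquad\Theta=\tfrac12\operatorname{Arg}w,\qquad\kappa=w_{11}^{-1}w_{12}w_{22}^{-1}w_{21}.
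$$

Multiplying both off-diagonal blocks by $c\in[0,1]$ preserves $\operatorname{Im}w>0$. Hence $1-c^2\kappa$ is invertible, and the spectrum of $\kappa$ avoids $[1,\infty)$.

*Blocks of size one.* Fix a real $\mu$. We construct a bounded superharmonic function $G$ on $\mathbb C\setminus[1,\infty)$ such that, for all $2\times2$ matrices with $\operatorname{Im}w>0$,

$$
\Delta-\mu\Theta\le G(\kappa),\qquad G(\kappa^*)=G(\kappa),\qquad G(\cos^2t)=\max_{0\le u\le\pi}\big[\arcsin(\sin t\sin u)-\mu u\big]. \tag{S2}
$$

We have $4(\operatorname{Im}\sqrt{w_{12}w_{21}})^2\le|w_{12}-w_{21}^*|^2$. So replacing both off-diagonal entries by $\sqrt{w_{12}w_{21}}$ preserves $\operatorname{Im}w>0$, and it leaves $\Delta,\Theta,\kappa$ unchanged. We may therefore assume that $w$ is symmetric.

Use the holomorphic coordinates $\omega_j=\log w_{jj}$ and $\xi=w_{12}e^{-(\omega_1+\omega_2)/2}$, so that $\kappa=\xi^2$. Let $\beta=\operatorname{Im}(\omega_1+\omega_2)/2$. The condition $\operatorname{Im}w>0$ becomes $0<\operatorname{Im}\omega_j<\pi$ together with

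$$
\sin^2\Delta<\sin^2\beta-(\operatorname{Im}\xi e^{i\beta})^2=\operatorname{Im}[(1+\xi)e^{i\beta}]\;\operatorname{Im}[(1-\xi)e^{i\beta}].
$$

This domain $\Omega$ is biholomorphic to a convex set, so it is pseudoconvex. It is invariant under real translations of $\omega_1,\omega_2$.

Let $\xi\notin(-\infty,-1]\cup[1,\infty)$, and write $\arg(1\pm\xi)=c\pm b$. Then $|c|\le|b|<\pi/2$ and $\Theta=\beta+c$. The two factors above have the positive sum $2\sin\beta$, so each is positive. The fiber of $\Omega$ over $\xi$ is therefore given by

$$
|b|<\Theta<\pi-|b|,\qquad|\Delta|<\frac\pi2,\qquad\sin^2\Delta<|1-\xi^2|\sin(\Theta+b)\sin(\Theta-b). \tag{S3}
$$

Conversely, (S3) and $|c|\le|b|$ give $0<\beta<\pi$ and $|\Delta|<\min(\beta,\pi-\beta)$, which is $0<\operatorname{Im}\omega_j<\pi$. The set (S3) is nonempty. It is connected, as one sees by shrinking $\Delta$ to zero. It is unchanged under $\xi\to-\xi$ and $\xi\to\xi^*$.

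We now use Kiselman's minimum principle [15]. Let a pseudoconvex domain in $\mathbb C\times\mathbb C^m$ have connected fibers and be invariant under real translations of the second variable. Then the fiberwise infimum of a plurisubharmonic function with the same invariance is subharmonic, or identically $-\infty$.

The function $\Delta-\mu\Theta$ is bounded, pluriharmonic and translation invariant on $\Omega$. Its fiberwise supremum is therefore superharmonic in $\xi$. Being even, it is a superharmonic function $G$ of $\kappa=\xi^2$. At $\xi=\cos t$, the last condition in (S3) reads $|\sin\Delta|<\sin t\sin\Theta$. This proves (S2).

*Blocks of size $d$.* Let $M_1=w_{11}^{-1}w_{12}$ and $M_2=w_{22}^{-1}w_{21}$. Separate unitary changes of basis in the two blocks make both matrices upper triangular. This is the periodic Schur form. For invertible $M_2$, triangularize $M_1M_2$ and take the image of its flag under $M_2$; the singular case follows by compactness.

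Factor $w_{jj}=L_jR_j$, with $L_j$ unit lower triangular and $R_j$ upper triangular. Then

$$
w=\begin{pmatrix}L_1&0\\0&L_2\end{pmatrix}\begin{pmatrix}R_1&R_1M_1\\R_2M_2&R_2\end{pmatrix}.
$$

After interleaving the two bases, this is a block LU factorization with $2\times2$ diagonal blocks. These blocks are successive Schur complements, so each has positive imaginary part. The $k$th block has diagonal entries $(R_1)_{kk}$ and $(R_2)_{kk}$. Its value of $\kappa$ is $\kappa_k=(M_1)_{kk}(M_2)_{kk}$, the $k$th eigenvalue of $M_1M_2$. Both $\Delta$ and $\Theta$ are thus sums over the blocks, and (S2) gives

$$
\Delta-\mu\Theta\le\sum_{k=1}^dG(\kappa_k). \tag{S4}
$$

*Averaging over the spectral parameter.* For $\zeta\notin[-1,1]$, let $w(\zeta)$ be the Schur complement of $\zeta-g_{Y_0}$ in $\zeta-g_{Y_1}$. Write it as a sesquilinear form in the basis made of orthonormal bases of $E_1$ and $E_2$. For $\operatorname{Im}\zeta>0$ we have $\operatorname{Im}w>0$ and

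$$
\operatorname{Arg}w_{jj}=\sum_{\lambda\in\operatorname{spec}g_{X_j}}\arg(\zeta-\lambda)-\sum_{\lambda\in\operatorname{spec}g_{Y_0}}\arg(\zeta-\lambda).
$$

The same formula with $Y_1$ in place of $X_j$ gives $\operatorname{Arg}w$.

Put $\zeta=(s+s^{-1})/2$ with $|s|<1$. The matrix $w/\zeta$ is holomorphic in $s$, and at $s=0$ it equals the Gram matrix of the basis. At every $s$, some phase multiple of it has positive definite Hermitian part. Hence $\kappa(s)$ is holomorphic, its spectrum avoids $[1,\infty)$, and $\kappa(0)=\cos^2t\cdot\mathbb 1$.

The function $\sum_kG(\kappa_k(s))$ is superharmonic. For smooth $G$ it is continuous, and it is superharmonic away from the isolated branch points of the eigenvalues, hence everywhere. A general $G$ is, on compact sets, an increasing limit of smooth superharmonic functions. The sum is also invariant under $s\to s^*$, because $w(\zeta^*)=w(\zeta)^\dagger$ and $G(\kappa^*)=G(\kappa)$.

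Its average over the half circle $|s|=r$, $\operatorname{Im}\zeta>0$, is therefore at most $d\,G(\cos^2t)$. As $r\to1$, the average of $\arg(\zeta-\lambda)$ over this half circle tends to $\pi F(\lambda)$. Averaging (S4) gives

$$
\frac\pi2\big[\Phi(X_1)-\Phi(X_2)\big]-\mu\,\frac\pi2\big[\Phi(Y_1)-\Phi(Y_0)\big]\le d\,G(\cos^2t).
$$

The point $u=\pi[\Phi(Y_1)-\Phi(Y_0)]/2d$ lies in $[0,\pi]$. Choose $\mu$ as the slope of a supporting line of the concave function $\arcsin(\sin t\sin u)$ at this point. This gives (S1) without the absolute value. Exchanging $E_1$ and $E_2$ completes the proof.

## S2. Bound on the generator for smooth weights

In this section we apply (S1) to a sequence of passes. Here and in Sec. S3, $K$ denotes constants that depend only on $d$.

Let $z=e^{i\phi}$. In $L^2$ of the circle with values in $\mathbb C^{2d}$, let $\mathcal H_n$ be the closed span of $z^j\mathbb C^{2d}$ for $j\le n$, with projector $P_n$. Matrix functions of $\phi$ act by multiplication. For $f=\sum_jf_jz^j$, put $\|f\|_2^2=\overline{\operatorname{tr}f^\dagger f}$ and

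$$
\mathcal N(f)=\sum_j|j|\operatorname{tr}f_j^\dagger f_j=\|[P_n,f]\|_{\rm HS}^2\le\|f\|_2\,\|\partial_\phi f\|_2 .
$$

Let $W$ consist of $m$ passes with their controls, and let $S$ be its generator. Let $\rho(\phi)$ be a smooth Hermitian matrix function with $\eta\le\rho\le1-\eta$, where $\eta>0$, and let $a=\overline{\operatorname{tr}\rho}$. We show that

$$
\big|\overline{\operatorname{tr}\rho S}\big|\le\sum_{k=1}^mh_{t_k}(a)+K\eta^{-3}\big[\mathcal N(\rho)+\mathcal N(W\rho W^\dagger)\big]. \tag{S5}
$$

*The value of $\Phi$ on a cut.* Take $g=-\cos\pi\rho$, so that $F(g)=\rho$. Let $V$ be a unitary Laurent polynomial in $z$ of degree at most $m$. For $n\ge m$, the space

$$
X_n(V)=V^\dagger\mathcal H_n\ominus\mathcal H_{-1}
$$

is finite-dimensional, with projector $Q=V^\dagger P_nV-P_{-1}$. The $(j,l)$ block of $[P_n,V]$ is $V_{j-l}(1_{j\le n}-1_{l\le n})$. Summing these blocks against $\rho V^\dagger$ gives

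$$
\operatorname{tr}Q\rho=(n+1)a+\overline{\operatorname{tr}\rho\,iV^\dagger\partial_\phi V}.
$$

We compare this with $\Phi$ by an estimate of Laptev and Safarov [16]. If $e$ is a unit eigenvector of the compression of $g$ with eigenvalue $\lambda$, Taylor's formula gives

$$
|\langle e|F(g)|e\rangle-F(\lambda)|\le\tfrac12\sup|F''|\;\|(1-Q)ge\|^2 .
$$

On the relevant interval $|F''|\le K\eta^{-3}$. Also,

$$
\|[Q,g]\|_{\rm HS}\le\pi\|[Q,\rho]\|_{\rm HS}\le\pi\mathcal N(\rho)^{1/2}+\pi\mathcal N(V\rho V^\dagger)^{1/2}.
$$

Summing over an eigenbasis, we get

$$
\Big|\Phi(X_n(V))-(n+1)a-\overline{\operatorname{tr}\rho\,iV^\dagger\partial_\phi V}\Big|\le K\eta^{-3}\big[\mathcal N(\rho)+\mathcal N(V\rho V^\dagger)\big]. \tag{S6}
$$

*One pass.* Let $P$ project onto the $d$-dimensional eigenspace $\sigma_2=1$, and put $Z=zP+1-P$. By Eq. (1), $U_t=Z^\dagger e^{-it\sigma_3}Z$. Hence

$$
\mathcal H_n=Z^\dagger\big(\mathcal H_n\oplus z^{n+1}\operatorname{ran}P\big),\qquad
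U_t^\dagger\mathcal H_n=Z^\dagger\big(\mathcal H_n\oplus z^{n+1}e^{it\sigma_3}\operatorname{ran}P\big).
$$

All principal angles between $\operatorname{ran}P$ and $e^{it\sigma_3}\operatorname{ran}P$ equal $t$.

Let $W_k$ be the product of the first $k$ passes and controls, with $W_0=\mathbb 1$. A pre-fixed control preserves $\mathcal H_n$. So (S1) applies to the pair $X_n(W_{k-1})$, $X_n(W_k)$, with $Y_0=X_n(ZW_{k-1})$ and $Y_1=X_{n+1}(ZW_{k-1})$.

Average this inequality over $M$ consecutive values of $n$, and use the concavity of $h_{t_k}$. The arguments of $h_{t_k}$ telescope, and by (S6) their average tends to $a$ as $M\to\infty$. Now sum over $k$, and use (S6) for $V=W$ and $V=\mathbb 1$. This gives (S5).

## S3. Bound on the quantum Fisher information

Here we derive Eq. (7). For every probe,

$$
\sqrt J/4\le\tfrac12[\lambda_{\max}(S)+\lambda_{\max}(-S)].
$$

It is therefore enough to bound $|\overline{\operatorname{tr}\Pi_0S}|$, where $\Pi_0(\phi)$ is a measurable rank-one projector on $A$ and vanishes elsewhere. This projector and its images may oscillate rapidly. We cut the sequence into blocks and smooth the projector separately in each block.

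*Choice of blocks.* Let $T$ be the total time. For $0\le s\le T$, let $\Pi(s)$ be $\Pi_0$ evolved by the passes, with their controls, that are completed by time $s$.

Write $\Pi^{(n)}$ for the convolution of $\Pi$ with the heat kernel whose Fourier multiplier is $e^{-j^2/n^2}$. Then $0\le\Pi^{(n)}\le1$, $\overline{\operatorname{tr}\Pi^{(n)}}=|A|$ and $\|\partial_\phi\Pi^{(n)}\|_2\le n$. This convolution changes a $\Lambda$-Lipschitz function by at most $K\Lambda/n$.

Fix an integer $L\ge2$. The multipliers increase with $n$, so Parseval's identity gives, for every $s$,

$$
\sum_{i=1}^{L^2}\big\|\Pi^{(L^{2i+2})}(s)-\Pi^{(L^{2i})}(s)\big\|_2^2\le1 .
$$

Hence for some $n=L^{2i}$, the function $e(s)=\|\Pi^{(nL^2)}(s)-\Pi^{(n)}(s)\|_2$ satisfies $\int_0^Te^2\,ds\le T/L^2$.

Put $\tau=nL$. For some offset $s_0\in[0,\tau)$, the times $s_l=s_0+l\tau$ in $[0,T]$ satisfy $\sum_le(s_l)^2\le T/(\tau L^2)$. By the Cauchy–Schwarz inequality,

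$$
\sum_le(s_l)\le(T/\tau+1)/L. \tag{S7}
$$

*One block.* Let $W_b$, with generator $S_b$, consist of the passes completed between two consecutive times $s_l$. Let $\Pi$ and $\Pi'=W_b\Pi W_b^\dagger$ be the projectors at these times, and let $e,e'$ be the values of $e(s)$ there.

The block lasts at most $2\tau$. Since $\|\partial_\phi U_t\|\le t$ and $\|\partial_\phi^2U_t\|\le t$, we have $\|\partial_\phi W_b\|=\|S_b\|\le2\tau$ and $\|\partial_\phi S_b\|\le K\tau^2$.

Put $\rho=\Pi^{(n)}$. Insert $\Pi^{(nL^2)}$ between $\Pi$ and $\rho$, and move its convolution onto $S_b$. This gives

$$
\big|\overline{\operatorname{tr}(\Pi-\rho)S_b}\big|\le K\tau(L^{-1}+e).
$$

The Lipschitz bound on $W_b$ gives $\|\Pi'^{(nL^2)}-W_b\Pi^{(nL^2)}W_b^\dagger\|_2\le K/L$. So $f=W_b\rho W_b^\dagger-\Pi'^{(n)}$ satisfies $\|f\|_2\le e+e'+K/L$ and $\|\partial_\phi f\|_2\le K\tau$. Both $\mathcal N(\rho)$ and $\mathcal N(\Pi'^{(n)})$ are at most $n=\tau/L$. Therefore

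$$
\mathcal N(\rho)+\mathcal N(W_b\rho W_b^\dagger)\le K\tau(L^{-1}+e+e').
$$

Apply (S5) to $\eta+(1-2\eta)\rho$, with $0<\eta<1/2$. Since $\operatorname{tr}S_b=0$ and $|h_t'|\le t$, we get

$$
\big|\overline{\operatorname{tr}\Pi S_b}\big|\le\sum_{k\in\text{block}}h_{t_k}(|A|)+K\tau\big[\eta+\eta^{-3}(L^{-1}+e+e')\big].
$$

*Sum over blocks.* The quantity $\overline{\operatorname{tr}\Pi_0S}$ is the sum of the block contributions and of two end pieces, each of size at most $2\tau$. By (S7) and $\tau\le L^{2L^2+1}$,

$$
\big|\overline{\operatorname{tr}\Pi_0S}\big|\le\sum_kh_{t_k}(|A|)+K(\eta+\eta^{-3}L^{-1})T+K\eta^{-3}L^{2L^2+1}.
$$

Let $T\to\infty$, then $L\to\infty$, then $\eta\to0$. The remainder is $o(T)$, uniformly in the design and in $A$. This proves Eq. (7).

## S4. Parameter-dependent gates from pre-fixed controls

Fix $d$ and $0<t<\pi/2$. A *two-level rotation* is a gate $\exp[if(\phi)(|p\rangle\langle p|-|q\rangle\langle q|)]$, with fixed orthonormal $|p\rangle,|q\rangle$ and real periodic $f$. We show that if $f$ is $\Lambda$-Lipschitz, with $\Lambda\ge1$, then $O(\Lambda/\epsilon)$ passes implement this gate with uniform error $O(\sqrt\epsilon)$. The method is quantum signal processing [17,18].

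Constant controls move the two levels into the qubit block of the first ancilla level. For $B\in SU(2)$, let $B[\phi]$ act as $e^{-i\phi\sigma_2/2}Be^{i\phi\sigma_2/2}$ on this block and as the identity elsewhere.

For $B=e^{i\gamma\sigma_2}$ this gate is a constant control. Conjugating it by $U_t$ costs two passes, since $U_t^\dagger=\sigma_2U_t\sigma_2$. It gives the gates $B[\phi]$ for rotations about a second axis, at angle $2t$ to the first. The axes are not parallel, so these rotations generate $SU(2)$, and by compactness a bounded number of factors suffices. Thus every $B[\phi]$ costs $O(1)$ passes.

By Jackson's theorem, a Laurent polynomial $p(z)$ of degree $m=O(\Lambda/\epsilon)$ approximates $(1-\epsilon)e^{if}$ within $\epsilon$. The Fejér–Riesz theorem gives $q(z)$ of degree at most $m$ with $|p|^2+|q|^2=1$ on the circle. The matrix

$$
\begin{pmatrix}p&-q^*\\q&p^*\end{pmatrix}
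$$

is then within $O(\sqrt\epsilon)$ of $\operatorname{diag}(e^{if},e^{-if})$.

By Haah's theorem [18], an $SU(2)$-valued Laurent polynomial of degree $m$ is a constant times $2m$ conjugates of $e^{i\phi\sigma_2/2}$. Conjugation by $i\sigma_3$ reverses the sign of $\phi$ in every other factor. The polynomial is therefore a product of constants and $m$ gates $B[\phi]$, which proves the claim.

Finally, every Lipschitz loop in $SU(2d)$ is a finite product of two-level rotations with Lipschitz angles. Indeed, $SU(2d)$ is simply connected, so the loop is a finite product of Lipschitz loops close to the identity. Each of these factors in coordinates of the second kind, taken with respect to a basis of two-level Pauli matrices.

## S5. Optimal probe states, controls and measurements

In this section we attain Eqs. (3) and (4) for $t<\pi/2$.

*The repeated step.* Direct multiplication gives $U_t(\phi_j)^\dagger U_t(\phi_j+\delta)=e^{-i\theta\,\mathbf m\cdot\boldsymbol\sigma}$, with $\theta$ as in Eq. (6) and

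$$
\mathbf m\cos\frac\theta2=\big(\cos t\cos\psi,\;-\sin t\cos\tfrac\delta2,\;-\cos t\sin\psi\big),\qquad\psi=\phi_j+\frac\delta2 .
$$

The unit vector $\mathbf m$ is smooth in $\delta$. So block $j$ of $CU_t$ has smooth eigenvectors $u_j^\pm(\delta)$, with eigenvalues $e^{\mp i\theta}$. The generator $S_n$ of $(CU_t)^n$ acts on them as $\pm n\theta'+O(1)$.

*The steering gate.* Fix orthonormal vectors $|\pm\rangle\in\mathbb C^{2d}$. On each closed arc, choose a smooth $SU(2d)$-valued map that sends $|\pm\rangle$ to $u_j^\pm$, up to phases.

At the common endpoint of arcs $j$ and $j+1$, let $E^\pm$ be the span of $u_j^\pm(\pi/d)$ and $u_{j+1}^\pm(-\pi/d)$. Join the two end values by a path in $SU(2d)$ that keeps the image of $|\pm\rangle$ in $E^\pm$. For $d\ge2$, rotate inside $E^+$ and $E^-$, and then adjust the complement of the two images. For $d=1$, take $E^\pm=\mathbb C^2$ and any path. Inserting these paths between the arcs gives a fixed Lipschitz loop.

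Reparametrize this loop so that each inserted path occupies a window of half-width $\ell=n^{-2/3}$ around its endpoint. Shrink the arcs affinely to make room, and call the result $R(\phi)$.

The reparametrization has Lipschitz constant $O(1/\ell)$. So $R$ is a product of a fixed number of two-level rotations with $\Lambda=O(n^{2/3})$. By Sec. S4 with $\epsilon=n^{-1/6}$, both $R$ and $R^\dagger$ are implemented with uniform error $o(1)$ by $O(n^{5/6})$ passes. These passes contribute $o(n)$ to the generator.

*One stage.* Choose $n$ such that $n\theta(\pi/d)=o(1)$ modulo $2\pi$. For each tolerance such integers have bounded gaps, so this changes $n$ only by $o(n)$. We claim that, uniformly in $\phi$ and for some real $\chi(\phi)$,

$$
(CU_t)^nR|\pm\rangle=e^{\mp i\chi}R|\pm\rangle+o(1),\qquad S_nR|\pm\rangle=\pm nv(\phi)R|\pm\rangle+o(n). \tag{S8}
$$

Outside the windows, $R|\pm\rangle$ is within $O(\ell)$ of an eigenvector of the nearest block, and (S8) follows.

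Inside a window, let $y$ be the displacement from the endpoint. Since $\theta$ is odd and $n\ell^2\to0$, the two neighboring blocks accumulate the same phase,

$$
n\theta(\pm\pi/d+y)=n\theta'(\pi/d)\,y+o(1)\pmod{2\pi}.
$$

Their slopes and eigenvectors differ from those at the endpoint by $O(\ell)$. So the relations in (S8) hold for every unit vector of $E^\pm$. For $d=1$ they hold on all of $\mathbb C^2$, because $\theta'(\pi)=0$.

The stage $R^\dagger(CU_t)^nR$ therefore preserves $|\pm\rangle$ up to phases and an error $o(1)$. Its generator acts on these vectors as $\pm nv+o(n)$.

*Mean and worst case.* Use the probe $(|+\rangle+|-\rangle)/\sqrt2$. One stage with $n=N-o(N)$ gives $J=16N^2v^2+o(N^2)$ uniformly, which attains Eq. (4).

For Eq. (3), concatenate $M$ stages with $n=N/M-o(N)$, shifting the arcs of stage $l$ by $2\pi l/M$. Then $J=16N^2v_M^2+o(N^2)$ uniformly, where

$$
v_M(\phi)=\frac1M\sum_{l=1}^Mv\Big(\phi-\frac{2\pi l}{M}\Big).
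$$

Since $v$ is continuous, $v_M\to\overline v=h_t(1)$ uniformly as $M\to\infty$.

*Measurement.* Project onto $(|+\rangle\pm e^{i\gamma}|-\rangle)/\sqrt2$ and their complement, with $\gamma$ uniformly random and recorded. Let $\chi$ now be the total phase. The probabilities of the two main outcomes satisfy

$$
p_\pm=\frac{1\pm\cos(2\chi-\gamma)}2+o(1),\qquad\partial_\phi p_\pm=\mp Nv_M\sin(2\chi-\gamma)+o(N).
$$

Except for a fraction of the values of $\gamma$ that tends to zero, the classical Fisher information about $x$ is $16N^2v_M^2+o(N^2)$. This pre-fixed measurement thus attains the QFI to leading order, for every $x$.

## S6. General Hamiltonians

Here we prove Eq. (8). Let the system have dimension $r$. We may assume that $d$ is large, since otherwise the claim holds by the choice of $c_H$.

*Evolution.* Divide $[0,1]$ into $d$ equal cells with centers $x_j$. Apply the control Hamiltonian $-\sum_jH(x_j)\otimes|j\rangle\langle j|$. For each finite time, pulse sequences approximate this evolution and its $x$ derivative uniformly.

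In block $j$ the total Hamiltonian is $(x-x_j)V_j(x)$, where

$$
V_j(x)=\int_0^1H'\big(x_j+s(x-x_j)\big)\,ds=H'(x)+O(1/d)
$$

on cell $j$. The extreme eigenvalues of $V_j$ are therefore simple. Their eigenvectors $u_j^\pm(x)$ are smooth and lie within $O(1/d)$ of those of $H'(x)$.

By the Hellmann–Feynman theorem, the corresponding energies have slopes $\langle u_j^\pm|H'|u_j^\pm\rangle=\lambda_\pm+O(d^{-2})$. The equal superposition of $u_j^+$ and $u_j^-$ thus gives

$$
J\ge(1-c_Hd^{-2})T^2(\lambda_+-\lambda_-)^2-O(T)
$$

on cell $j$.

*Preparation.* We use the ensemble-control argument of Li and Khaneja [19]. Let $\mathcal G$ be the uniform closure of the maps $[0,1]\to SU(rd)$ that pre-fixed sequences can implement.

The conjugates of $H(x)$ by the non-identity Weyl operators sum to $-H(x)$. Trotter's formula therefore supplies backward evolution, and $\mathcal G$ is a group. Its Lie algebra is closed, and contains $\mathfrak{su}(rd)$ and $iH(x)\otimes\mathbb 1$.

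The adjoint representation of $SU(rd)$ is absolutely irreducible. So this Lie algebra has the form $\mathcal A\otimes\mathfrak{su}(rd)$, for a closed space $\mathcal A$ of real functions. Taking commutators shows that $\mathcal A$ is an algebra. It contains the constants and the real and imaginary parts of the entries of $H(x)$, which separate points. By the Stone–Weierstrass theorem it contains all continuous functions.

Every continuous map $[0,1]\to SU(rd)$ is a finite product of exponentials, and so lies in $\mathcal G$. For any $\epsilon>0$, a sequence of duration independent of $T$ therefore prepares the required superposition within $\epsilon$, outside a set of length $\epsilon$ around the cell boundaries. This lowers $\int_0^1J\,dx$ by $O(\epsilon T^2)+O_\epsilon(T)$. Letting $T\to\infty$ and then $\epsilon\to0$ proves Eq. (8).
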